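\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ez}{\varepsilon}
\newcommand{\ee}{\mathfrak e}

\begin{document}

\title{On exact large deviation probabilities for the empirical distribution of branching random walks: Schr\"oder case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:}
Let $\bar Z_n$ be the empirical distribution of generation $n$ of a supercritical branching random walk, and let $\nu$ be the standard Gaussian measure. In the Schr\"oder case, Chen and He found the leading term of $\log\P(\bar Z_n(\sqrt nA)\ge p)$ for $p>\nu(A)$, when the offspring number $N$ has an exponential moment. We obtain equivalents of the probability itself. For an interval $A$ and a regular step law they cover every $p\in(\nu(A),1)$, including the critical level, where a term of order $n^{1/4}$ appears in the exponent. They hold if and only if
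\[
\E\big[(N/\log(e+N))^{1+\chi}\big]<\infty,
\]
where $\chi$ is the Schr\"oder constant. Extinction is allowed.

\section{Introduction and Main results}

\subsection{The model and its empirical distribution}

Let $\T$ be a Galton--Watson tree with root $\varnothing$. Its offspring number $N$ has law $(p_k)$, generating function $h$ and mean $m\in(1,\infty)$. Given $\T$, the vertices $v\ne\varnothing$ carry independent copies $X_v$ of a symmetric random variable $X$ with $\E X^2=1$. The position of $u$ is $S_u=\sum_{\varnothing\prec v\preceq u}X_v$. Put
\[
Z_n=\sum_{|u|=n}\delta_{S_u},\qquad |Z_n|=Z_n(\R),\qquad \bar Z_n=Z_n/|Z_n|,
\]
with $\bar Z_n=0$ if $|Z_n|=0$. Write $W_n=|Z_n|/m^n$ and $W=\lim W_n$. We denote by $(S_k)_{k\ge0}$ a random walk with step $X$, and set $\Lambda(t)=\log\E e^{tX}$.

Let $A\neq\emptyset$ belong to the algebra generated by the half-lines $(-\infty,x]$. If $\E N\log^+N<\infty$, then $\bar Z_n(\sqrt nA)\to\nu(A)$ almost surely on survival \cite{B90}. We study the events
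\[
E_n=\{\bar Z_n(\sqrt nA)\ge p\},\qquad \nu(A)<p<1.
\]
Set $g(r,x)=\nu\big((A-x)/\sqrt{1-r}\big)$ and $f=g(0,\cdot)$, so that $\partial_rg=-\frac12\partial_x^2g$. Define
\[
I=I_A(p)=\inf\{|x|:f(x)\ge p\},\qquad J=J_A(p)=\inf\{r\ge0:\sup_xg(r,x)\ge p\}.
\]
These quantities describe the shift and dilation strategies of Louidor and Perkins \cite{LP15}, who treated the B\"ottcher case $p_0=p_1=0$; see also \cite{LT17}.

Chen and He \cite[Theorems 1.1 and 1.2]{CH} considered $p_1>p_0=0$, assuming that $N$ has an exponential moment. With $\gamma=p_1$ and $\Lambda^{-1}(s)=\sup\{t\ge0:\Lambda(t)\le s\}$, they proved
\begin{align}
\log\P(E_n)&\sim-\Lambda^{-1}(\log\tfrac1\gamma)\,I\sqrt n&&\text{if $I<\infty$ and $I_A$ is continuous at $p$},\label{CH1}\\
\log\P(E_n)&\sim Jn\log\gamma&&\text{if $I=\infty$ and $J_A$ is continuous at $p$}.\label{CH2}
\end{align}
In \eqref{CH1}, $X$ is required to have an exponential moment. Zhang \cite{Z} studied Pareto and Weibull offspring tails, and showed that one very large family can be cheaper than a long line without branching. Zhang and Zhu \cite{ZZ} recently settled the case of a regular tree with Weibull steps, which was left open in \cite{CH}.

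All these results are on a logarithmic or doubly logarithmic scale. Here we determine $\P(E_n)$ up to a factor $1+o(1)$ in the Schr\"oder case, and we characterize the offspring laws for which the answer is valid.

\subsection{Main results}

Let $q$ be the extinction probability. Throughout, $p_0+p_1>0$, so that
\[
\gamma:=h'(q)=m^{-\chi}\quad\text{for some }\chi\in(0,\infty).
\]
If $p_0=0$, then $\gamma=p_1$. We use the following hypotheses.
\begin{itemize}
\item[(M)] $\E\psi(N)<\infty$, where $\psi(x)=(x/\log(e+x))^{1+\chi}$.
\item[(M$^-$)] $\E N^s<\infty$ for every $s\in(1,1+\chi)$. This is weaker than (M).
\item[(L)] $\Lambda(\theta)=\log\frac1\gamma$ for some $\theta>0$ in the interior of $\{\Lambda<\infty\}$. We then put $\mu=\Lambda'(\theta)$.
\item[(C)] $\limsup_{|t|\to\infty}|\E e^{itX}|<1$.
\end{itemize}
For instance, (L) holds if $\Lambda$ is finite everywhere, and (C) holds if $X$ has a density.

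Let $\B$ be the event that at least two children of the root have infinitely many descendants. Let $w_v^\infty$ be the limiting proportion of generation $n$ that descends from $v$. Under (M$^-$), Lemma \ref{lem:MH} provides the limits
\[
M=\lim_{l\to\infty}\sum_{|u|=l}w^\infty_uS_u,\qquad H=\lim_{l\to\infty}\sum_{|u|=l}w_u^\infty(S_u^2-l),\qquad V=M^2-H.
\]
For $H$ and $V$ we assume $\E X^4<\infty$. The variable $M$ is the limiting centre of mass. Set
\[
C_*=\frac{\E[e^{\theta M};\B]}{\theta\mu}=\frac1{\theta\mu}\,\E\Big[\exp\Big\{\sum_{v\ne\varnothing}\Lambda(\theta w_v^\infty)\Big\};\B\Big].
\]

Lattice steps need a little more notation. Suppose that $X\in x_0+a\Z$ with $a$ maximal. Let $A_n$ be obtained from $A$ by replacing each finite endpoint $b$ with
\[
n^{-1/2}\big(\max\{y\in nx_0+a\Z:y\le b\sqrt n\}+a/2\big).
\]
By symmetry, the support of $X$ generates a group $\G=a_0\Z$. Let $d_\G z$ be $a_0$ times the counting measure on $\G$. If $X$ is non-lattice, put $A_n=A$, $\G=\R$ and $d_\G z=dz$.

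\begin{theorem}[Shift]\label{T1}
Assume \textup{(M)}, \textup{(L)} and $I<\infty$. Suppose that $f'$ does not vanish on $\X=\{x:|x|=I,\ f(x)=p\}$. Then $0<C_*<\infty$. If $X$ is non-lattice,
\[
\P(E_n)\sim C_*\sum_{x\in\X}\exp\Big\{-\frac{\theta If''(x)}{2\mu|f'(x)|}\Big\}\;e^{-\theta I\sqrt n}.
\]
Whether or not $X$ is lattice,
\[
\P(E_n)\sim\sum_{x\in\X}\frac1\mu\int_\G e^{-\theta y}\,\P\big(M\ge y_n(x)-y;\B\big)\,d_\G y\ \asymp\ e^{-\theta I\sqrt n},
\]
where
\[
y_n(x)=I\sqrt n+\frac{If''(x)}{2\mu|f'(x)|}+\frac{\sqrt n\,(p-\nu(A_n-x))}{|f'(x)|}=I\sqrt n+O(1).
\]
\end{theorem}

The function $e^{x^2/2}f'(x)$ is a non-trivial finite combination of real exponentials. Hence, for given $A$, the condition on $f'$ excludes only finitely many $p$. For a half-line it excludes none. For a bounded interval it excludes only $p=\max f$, where $I_A$ jumps to $\infty$ and \eqref{CH1} does not apply. The next theorem treats that level.

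\begin{theorem}[Critical level]\label{T2}
Assume \textup{(M)}, \textup{(L)} and \textup{(C)}. Let $A$ be a bounded interval and $p=\max f>\nu(A)$. Then
\[
\P(E_n)\sim C_*\exp\Big\{-\theta I\sqrt n+\theta\sqrt{I/\mu}\;n^{1/4}-\frac{\theta}{2\mu}+\frac{\theta^2\Lambda''(\theta)}{8\mu^2}\Big\}.
\]
\end{theorem}

If $I=\infty$, then $A$ is bounded, $0<J<1$ and $\max_xg(J,x)=p$.

\begin{theorem}[Dilation]\label{T3}
Assume \textup{(M)}, \textup{(C)}, $\kappa:=\E X^4-3<\infty$ and $I=\infty$. Suppose that $\partial_x^2g(J,\cdot)$ does not vanish on $\X=\{x:g(J,x)=p\}$; this is automatic if $A$ is an interval. Put
\[
t_n(x)=Jn+\frac{\kappa(1-J)\,\partial_x^4g(J,x)}{12\,\partial_x^2g(J,x)}.
\]
Then $\E[\gamma^{-V};\B]<\infty$ and
\[
\P(E_n)\sim\sqrt{\frac2{\pi Jn}}\ \sum_{x\in\X}e^{-x^2/(2J)}\sum_{j\in\Z}\gamma^j\,\E\Big[\sqrt{(V+j-t_n(x))_+}\,;\B\Big].
\]
The right side is $n^{-1/2}\gamma^{Jn}$ times a positive continuous $1$-periodic function of $Jn$.
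\end{theorem}

\begin{theorem}[Necessity of (M)]\label{T4}
In any of Theorems \ref{T1}--\ref{T3}, keep all assumptions except \textup{(M)}. Then $\P(E_n)$ is respectively
\[
O\big(e^{-\theta I\sqrt n}\big),\qquad O\big(e^{-\theta I\sqrt n+\theta\sqrt{I/\mu}\,n^{1/4}}\big),\qquad O\big(n^{-1/2}\gamma^{Jn}\big)
\]
if and only if \textup{(M)} holds. If \textup{(M$^-$)} fails, then even the logarithmic equivalent in \eqref{CH1}, respectively \eqref{CH2}, is false.
\end{theorem}

On the logarithmic scale we need no assumption on $X$, $A$ or $p$ beyond those of \cite{CH}.

\begin{theorem}[Logarithmic scale]\label{T5}
Assume \textup{(M$^-$)}. Then \eqref{CH2} holds, and \eqref{CH1} holds whenever $X$ has an exponential moment.
\end{theorem}

\begin{remark}
A tail $\P(N>x)\asymp x^{-1-\chi}$ satisfies \textup{(M)}, although $\E N^{1+\chi}=\infty$. We do not obtain equivalents when \textup{(L)} fails and $I<\infty$, for lattice steps in Theorems \ref{T2} and \ref{T3}, or at the degenerate levels of sets that are not intervals.
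\end{remark}

We now outline the method. As in the lower bound of \cite{CH}, the population descends from one ancestor that has travelled to a favourable place. The main difficulty is to show that, given $E_n$, the mass spreads out within $O(1)$ generations after this ancestor. The competing scenario is the large family of \cite{Z}, born $k$ generations later. The individuals outside that family lag behind by an amount of order $k$, so their share of the population must be $O(1/k)$. The family must therefore have size of order $km^k$ rather than $m^k$. This is the source of the logarithm in (M). Once this is established, the constants come from the classical Cram\'er--Lundberg renewal argument and from local limit theorems. The variables $M$ and $H$ are normalized versions of the martingale limits in the almost sure expansions of \cite{C01,GL16}.

Section 2 contains the estimates on the tree and a reduction common to all regimes. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorems \ref{T4} and \ref{T5} in Section 5.

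Positive constants $c<C$ may change at each occurrence and never depend on $n$, which is taken large when needed. We write $\ee(x)$ for any function of the form $C\max(e^{cx},e^{Cx})$, and $\omega(x)$ for a function of the form $\min(cx,Cx)$.

\section{Preliminary results}

In Sections 2--4 we assume (M$^-$). Each use of (M) is indicated.

\subsection{Classical facts}

Let $\phi$ be regularly varying of index $s>1$, and let $\E N\log^+N<\infty$. Liang and Liu \cite{LL}, completing work of Bingham--Doney and Alsmeyer--R\"osler, proved
\begin{equation}\label{LL}
\E\phi(N)<\infty\iff\E\phi(W)<\infty.
\end{equation}
In that case $W^*=\sup_nW_n$ also satisfies $\E\phi(W^*)<\infty$, by Doob's inequality $x\P(W^*>2x)\le\E[W;W>x]$.

Let $h_j$ be the $j$-th iterate of $h$, and $q_j=h_j(0)$. For fixed $z\in[0,1)$ we have $|h_j(z)-q|\le C\gamma^j$; see \cite[I.11]{AN}.

Put $g_n(k,y)=\P(y+S_{n-k}\in\sqrt nA)$ and $(r,x)=(k/n,y/\sqrt n)$. The Berry--Esseen and Edgeworth estimates \cite[XVI.4--5]{F} give the following, uniformly in $y$ and in $r$ bounded away from $1$. If $\E|X|^3<\infty$, then
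\begin{equation}\label{E1}
g_n(k,y)=g(r,x)+O(n^{-1/2}),\qquad g_n(k,y)=\nu\Big(\frac{A_n-x}{\sqrt{1-r}}\Big)+o(n^{-1/2}).
\end{equation}
In the lattice case the second formula is for $y\in kx_0+a\Z$. If $\E X^4<\infty$ and (C) holds, then
\begin{equation}\label{E2}
g_n(k,y)=g(r,x)+\frac{\kappa(1-r)}{24n}\,\partial_x^4g(r,x)+o(n^{-1}).
\end{equation}

Let $\varphi_\Sigma$ be the centred normal density of variance $\Sigma$. Stone's theorem \cite{St} states that a non-lattice walk $S'$ with mean $\mu'$ and variance $\Sigma$ satisfies
\begin{equation}\label{Stone}
\sqrt k\,\P(S'_k\in y+D)=|D|\,\varphi_\Sigma\big((y-k\mu')/\sqrt k\big)+o(1),
\end{equation}
uniformly in $y$ and in subintervals $D$ of a bounded set.

\subsection{How fast the mass spreads}

Fix $n$. For $|v|\le n$ put
\[
U_v=m^{-n}\#\{u\succeq v:|u|=n\},\qquad R_v=W_n-U_v,\qquad w_v=U_v/W_n,
\]
with $w_v=0$ if $W_n=0$. On $\{W_n>0\}$, let $\tau_n$ be the generation of the most recent common ancestor of generation $n$. Let $\B_n=\{W_n>0,\tau_n=0\}$.

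For $v\ne\varnothing$, let $\B_v$ be the event that some child of the root outside the ancestral line of $v$ has descendants in generation $n$. Thus $\B_n\subset\B_v$. Given $v\in\T$, the subtree of $v$ is independent of $(R_v,\B_v)$.

\begin{lemma}\label{lem:R}
For integers $1\le i\le n$ and $0\le r\le i$,
\[
\E\sum_{|v|=i}\ind_{\{R_v\le m^{-r}\}}\le Cm^{i-r}\gamma^r,\qquad
\E\sum_{|v|=i}\ind_{\{R_v\le m^{-r}\}\cap\B_v}\le Cm^{i-r}\gamma^{2r}.
\]
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$. Put $z_l=\E\exp(-m^{r-l}W_{n-l})$, so that $z_l=h(z_{l+1})$. Summing along the ancestral line of $v$ gives
\[
\E\sum_{|v|=i}e^{-m^rR_v}=\prod_{l=1}^ih'(z_l).
\]
Inserting $\ind_{\B_v}$ replaces the first factor by $h'(z_1)-h'(q_{n-1})$.

By Jensen's inequality, $z_r\le z_*:=\E e^{-W}\in(q,1)$. Hence $z_l\le h_{r-l}(z_*)\le q+C\gamma^{r-l}$ for $l\le r$. Since $h'$ is Lipschitz on $[0,z_*]$, we obtain $\prod_{l=2}^rh'(z_l)\le C\gamma^r$ and $h'(z_1)-h'(q_{n-1})\le C\gamma^r$. Every other factor is at most $m$. Markov's inequality completes the proof.
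\end{proof}

We shall split according to the events $\{R_v\le m^{-i}\}$ and
\[
\mathcal R_0=\{R_v>m^{-1}\},\qquad\mathcal R_r=\{m^{-r-1}<R_v\le m^{-r}\}\quad(1\le r<i).
\]
The bounds of Lemma \ref{lem:R} apply to each $\mathcal R_r$, including $r=0$.

Put $s_0=1+\chi/2$, and fix $\rho\in(0,1)$ with $(m\rho)^{s_0}>m$. A \emph{weighted tree} is a finite deterministic tree of height $n$ with a probability vector on generation $n$. In a weighted tree, $w_v$ denotes the total weight of the descendants of $v$ in generation $n$. We call it \emph{$k$-spread} if
\[
w_v\le\rho^{|v|-k}\quad\text{for all }v.
\]
The condition is void for $|v|\le k$, and it implies $\sum_{|v|=k+i}w_v^2\le\rho^i$.

On $\{W_n>0\}$, let $\ell_n$ be the least $k$ for which $\T$, with uniform weights on generation $n$, is $k$-spread. Then $\tau_n\le\ell_n\le n$. Events involving $\tau_n$ or $\ell_n$ are understood to include $W_n>0$. If $\ell_n\ge k\ge1$, there is a vertex $u$ with
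\begin{equation}\label{witness}
|u|\ge k,\qquad w_u>\rho^{|u|-k+1}.
\end{equation}

\begin{lemma}\label{lem:rough}
For $s\in[s_0,1+\chi)$, uniformly in $n$,
\[
\P(\ell_n\ge k)\le C_sm^{-(s-1)k},\qquad \E\sum_{|v|=i}w_v^2\le Ce^{-ci}.
\]
\end{lemma}

\begin{proof}
We have $w_v\le\min(1,U_v/R_v)$, and $U_v$ has $s$-th moment at most $Cm^{-s|v|}$. By Lemma \ref{lem:R},
\[
\E\sum_{|v|=i}w_v^s\le C\gamma^i+C\sum_{r<i}m^{i-r}\gamma^rm^{s(r-i)}\le Cm^{-(s-1)i}.
\]
By \eqref{witness}, $\P(\ell_n\ge k)\le C\sum_{i\ge k}\rho^{-s(i-k+1)}m^{-(s-1)i}$, which gives the first bound. The second follows from $\sum w_v^2\le\max w_v\le(\sum w_v^s)^{1/s}$.
\end{proof}

\begin{lemma}\label{lem:MH}
The limit $M$ exists in $L^2$, and so does $H$ if $\E X^4<\infty$. As $l\to\infty$ with $n\ge l$,
\[
\sum_{|u|=l}w_uS_u\to M,\qquad\sum_{|u|=l}w_u(S_u^2-l)\to H,\qquad\ind_{\B_n}\to\ind_\B
\]
in probability. Moreover $\P(M=x;\B)=0$ for every $x$.
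\end{lemma}

\begin{proof}
Given $\T$, both sums are martingales in $l$. Their $l$-th increments have conditional variance at most $Cl\sum_{|v|=l}w_v^2$. By Lemma \ref{lem:rough}, the increments decay exponentially in $L^2$, uniformly in $n$. Fatou's lemma gives the same for the weights $w^\infty$. For fixed $l$, the sums converge almost surely as $n\to\infty$. This proves their convergence. Also $\B_n\downarrow\B$.

On $\B$ and given $\T$, the series $M=\sum_vw_v^\infty X_v$ has independent terms, infinitely many of which are non-zero multiples of copies of $X$. The product of their largest atoms is $0$. By L\'evy's criterion, the law of the sum is continuous.
\end{proof}

The next lemma is the place where (M) enters. On $\B_n\cap\{\ell_n=k\}$ with $k\ge2$, let $u$ be the first vertex satisfying \eqref{witness}, in some fixed order. Let $v$ be its ancestor in generation $k_1=\lfloor k/2\rfloor$, and put
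\[
D=k(1-w_v)\in(0,k).
\]
Call the tree \emph{good} if $U_z\le\rho^{|z|-k_1}R_v$ for all $z\not\succeq v$ with $|z|\ge k_1$. Equivalently, the uniform weights on the individuals of generation $n$ that do not descend from $v$ are $k_1$-spread. Define
\[
\alpha_k=\gamma^{-k}\sup_n\P(\B_n,\ \ell_n=k,\ \text{not good}),\qquad
\alpha_k(t)=\gamma^{-k}\sup_n\P(\B_n,\ \ell_n=k,\ D\le t).
\]

\begin{lemma}\label{lem:tree}
Under \textup{(M)}, $\sum_k\alpha_k<\infty$, and $\sum_k\alpha_k(t)\le Ct^{1+\chi}$ for $t\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let
\[
\Gamma_k(y)=\sum_{j\ge0}m^{k+j}\,\P\big(W^*>\rho\,y\,m^k(m\rho)^j\big).
\]
Fix a vertex of generation $k_1$, and let $k'\ge k_1$. By a first moment bound,
\begin{equation}\label{first}
\P\big(\text{its subtree contains $z$ with }|z|\ge k',\ U_z>\rho^{|z|-k'+1}y\big)\le m^{-k_1}\Gamma_{k'}(y).
\end{equation}
For $s\in[s_0,1+\chi)$ and $0<y\le1$, we claim that
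\begin{equation}\label{Gamma}
\Gamma_k(y)\le C_sy^{-s}m^{-(s-1)k},\qquad\sum_{k\ge1}\gamma^{-k}\Gamma_k(ky)\le Cy^{-1-\chi}.
\end{equation}
The first bound is Markov's inequality. For the second, note that $\sum_{k\ge1}m^{(1+\chi)k}\ind_{\{km^k<x\}}\le C\psi(x)$. Also $\psi(\lambda x)\le\lambda^{1+\chi}\psi(x)$ for $\lambda\ge1$, and $\psi(\lambda x)\le C\lambda^{s_0}\psi(x)$ for $\lambda\le1$. The sum in \eqref{Gamma} is therefore at most
\[
C\sum_jm^j\,\E\psi\Big(\frac{W^*}{\rho y(m\rho)^j}\Big)\le Cy^{-1-\chi}\,\E\psi(W^*)\sum_jm^j(m\rho)^{-js_0}.
\]
The last two factors are finite, by \eqref{LL} and the choice of $\rho$.

\emph{Step 2.} Since $U_u/U_v\ge w_u$, the subtree of $v$ is not $(k-k_1-1)$-spread. Summing over the possible $v$ and using Lemmas \ref{lem:R} and \ref{lem:rough},
\begin{equation}\label{tiny}
\P(\B_n,\ \ell_n=k,\ R_v\le m^{-k_1})\le C\gamma^{2k_1}m^{-(s_0-1)(k-k_1)}\le C\gamma^ke^{-ck}.
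\end{equation}
Let $0\le r<k_1$. On $\mathcal R_r\cap\{D\le t\}$ we have $W_n=kR_v/D\ge km^{-r-1}/t$. By \eqref{witness}, \eqref{first} and Lemma \ref{lem:R},
\begin{equation}\label{shell}
\P(\B_n,\ \ell_n=k,\ D\le t,\ \mathcal R_r)\le Cm^{-r(1+2\chi)}\,\Gamma_k(km^{-r-1}/t).
\end{equation}
Multiply by $\gamma^{-k}$ and sum over $k$. By \eqref{Gamma}, the result is at most $Ct^{1+\chi}m^{-r\chi}$. Summing over $r$ and adding \eqref{tiny} proves the second assertion.

\emph{Step 3.} Let $\eta\in(0,1/4)$. Since $D\le k$, we may use \eqref{shell} with $t=k$. With \eqref{Gamma} and \eqref{tiny} it gives
\[
\P(\B_n,\ \ell_n=k,\ R_v\le m^{-\eta k})\le C\gamma^ke^{-ck}+C_sm^{-\chi\eta k-(s-1)k}.
\]
Suppose now that $R_v>y:=m^{-\eta k}$ and that the tree is not good. Then two distinct vertices of generation $k_1$ realize the event in \eqref{first}, one with $k'=k$ and one with $k'=k_1$. Put $\beta=\min(1,\chi/2)$. Conditioning on generation $k_1$, this has probability at most
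\[
\E\big[W_{k_1}\Gamma_k(y)\min\{1,W_{k_1}\Gamma_{k_1}(y)\}\big]\le\E\big[W_{k_1}^{1+\beta}\big]\Gamma_k(y)\Gamma_{k_1}(y)^\beta\le C_sm^{2s\eta k-(s-1)(k+\beta k_1)}.
\]
Choose $\eta$ with $4(1+\chi)\eta<\beta\chi$, and then $s$ close to $1+\chi$. Both bounds become $O(\gamma^ke^{-ck})$, so $\sum_k\alpha_k<\infty$.
\end{proof}

\subsection{Reduction to the last common ancestor}

Let $S^*$ be the position of the most recent common ancestor of generation $n$. The event $\{\tau_n=j\}$ means that exactly one vertex of generation $j$ has descendants in generation $n$, and that its subtree realizes $\B_{n-j}$. On this event, the subtree therefore has sub-probability law $\gamma_{j,n}\P(\,\cdot\,;\B_{n-j})$, where
\[
\gamma_{j,n}=h_j'(q_{n-j})=\prod_{i=n-j}^{n-1}h'(q_i)\le\gamma^j.
\]
Moreover $\gamma_{j,n}/\gamma^j\to1$ uniformly as $n-j\to\infty$. Put $\pi_n(j,y)=\P(\bar Z_{n-j}(\sqrt nA-y)\ge p;\B_{n-j})$. For every Borel set $\mathcal D$,
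\begin{equation}\label{decomp}
\P\big(E_n,(\tau_n,S^*)\in\mathcal D\big)=\sum_{j\le n}\gamma_{j,n}\,\E\big[\pi_n(j,S_j);(j,S_j)\in\mathcal D\big].
\end{equation}

In each regime we shall choose a scale $0<\sigma_n\le n$, and put
\[
d(k,y)=\sigma_n\big(p-g_n(k,y)\big).
\]
Attach independent steps to a weighted tree, and let $\F_i$ be generated by the steps up to generation $i$. Then
\[
Y_i=\sum_{|u|=i}w_u\,d(i,S_u),\qquad 0\le i\le n,
\]
is a martingale. Given $\T$ with $W_n>0$, we have $E_n=\{Y_n\le0\}$. We shall often use the identity $\E\sum_{|u|=i}w_uF(S_u)=\E F(S_i)$.

Let $i_n=\lfloor(\log n)^2\rfloor$. Given $\F_i$, the difference $Y_n-Y_i$ is a sum over $|u|=i$ of independent centred terms with ranges at most $\sigma_nw_u$. Since $n^2\rho^{i_n}\to0$, Hoeffding's lemma gives, for a $k$-spread tree with $k+i_n\le n$ and all $\lambda>0$,
\begin{equation}\label{Hoef}
\E\big[e^{-\lambda(Y_n-Y_{k+i_n})}\mid\F_{k+i_n}\big]\le e^{\lambda^2},\qquad\E\big[(Y_n-Y_{k+i_n})^2\mid\F_{k+i_n}\big]\le1.
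\end{equation}
Now give $\T$ the weights of generation $n-j\ge i_n$. The same decomposition and Lemma \ref{lem:rough} show that, on $\{W_{n-j}>0\}$,
\begin{equation}\label{local}
\sigma_n\big(p-\bar Z_{n-j}(\sqrt nA-y)\big)=\sum_{|u|=i_n}w_u\,d(j+i_n,y+S_u)+o_\P(1),
\end{equation}
uniformly in $j$ and $y$. Indeed, the error has second moment at most $Cn^2e^{-ci_n}$.

Let $Q_n(k,x)$ be the supremum of $\P(Y_n\le x)$ over all $k$-spread weighted trees.

\begin{proposition}\label{prop}
Assume \textup{(M)}. Let $\Pi_n>0$ satisfy
\begin{equation}\label{hyp}
\sum_{k\ge0}\gamma^kQ_n(k,x)\le\Pi_n\big(\ee(x)+Ce^{-\sqrt n}\big),\qquad x\in\R.
\end{equation}
Then $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\Pi_n^{-1}\,\P(E_n,\ \ell_n-\tau_n>L)=0$.
\end{proposition}

\begin{proof}
Let $\tau_n=j$ and $\ell_n=j+k$, and apply Lemma \ref{lem:tree} to the subtree of the common ancestor. For fixed $k$, the subtrees that are not good contribute at most
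\[
\alpha_k\sum_j\gamma^{j+k}Q_n(j+k,0)\le C\alpha_k\Pi_n.
\]

Consider a good subtree with $t-1<D\le t$, where $t\in\{1,\dots,k\}$. Let $w''$ be the uniform weights on the individuals not descending from $v$. With $\ez=D/(2k)\le1/2$, write
\[
w=(1-\ez)w'+\ez w''.
\]
Then $w'$ is a probability vector and $w'\le2w$. Hence $w'$ is $(j+k+k_*)$-spread, where $k_*$ is fixed so that $\rho^{k_*}\le1/2$. By goodness, $w''$ is $(j+k_1)$-spread.

Correspondingly, $Y_n=(1-\ez)Y_n'+\ez Y_n''$. For any $\eta>0$, the event $Y_n\le0$ thus forces
\[
Y_n''\le\eta k\qquad\text{or}\qquad Y_n'\le-\eta(t-1)/2.
\]
Summing over $j$ and using \eqref{hyp}, these subtrees contribute at most
\[
C\alpha_k(t)\,\Pi_n\Big(\gamma^{k/2}\ee(\eta k)+\ee\big(-\eta(t-1)/2\big)+e^{-\sqrt n}\Big)\le C\alpha_k(t)\,\Pi_n\big(e^{-ct}+e^{-\sqrt n}\big).
\]
Here $\eta$ is fixed small enough, and we used $t\le k$. Since also $t\le n$,
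\[
\Pi_n^{-1}\P(E_n,\ \ell_n-\tau_n>L)\le C\sum_{k>L}\Big(\alpha_k+\sum_{t\ge1}e^{-ct}\alpha_k(t)\Big)+Cn^{2+\chi}e^{-\sqrt n}.
\]
The series converges by Lemma \ref{lem:tree}.
\end{proof}

\section{The case $I_A(p)<\infty$}

We treat Theorems \ref{T1} and \ref{T2} together as far as possible. In Theorem \ref{T2}, the midpoint of $A$ is $\pm I$; by symmetry we take it to be $I$. With $b_n=(I\sqrt n/\mu)^{1/2}$, set
\[
\begin{array}{llll}
\text{Theorem \ref{T1}:}&\sigma_n=\sqrt n,&\delta_n=0,&a_n=I\sqrt n;\\[2pt]
\text{Theorem \ref{T2}:}&\sigma_n=n/(|f''(I)|b_n),&\delta_n=1/(2b_n),&a_n=I\sqrt n-b_n/2.
\end{array}
\]
Let $\xi(k,y)=y+k\delta_n-a_n$. Let $\theta_n>0$ solve $\Lambda(\theta_n)+\theta_n\delta_n=\log\frac1\gamma$, and put $\Pi_n=e^{-\theta_na_n}$. Then $\theta_n=\theta-\theta\delta_n/\mu+O(\delta_n^2)$. Thus $\Pi_n=e^{-\theta I\sqrt n}$ in the first case, and $\Pi_n\asymp e^{-\theta I\sqrt n+\theta b_n}$ in the second. Fix $K$ with $\gamma^{K\sqrt n}\le\Pi_ne^{-\sqrt n}$.

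\subsection{Localization}

Under $\tilde\P_n$, let the steps have law $\gamma e^{\theta_n(x+\delta_n)}\P(X\in dx)$. The walk $\tilde S_k=S_k+k\delta_n$ satisfies
\begin{equation}\label{tilt}
\gamma^k\,\P(\tilde S_k\in dz)=e^{-\theta_nz}\,\tilde\P_n(\tilde S_k\in dz).
\end{equation}
So under $\tilde\P_n$ its mean number of visits to $[-1,1]$ is at most $e^{\theta_n}/(1-\gamma)$. By the strong Markov property, the same bound holds for any unit interval and any starting point. Since $X$ is symmetric,
\begin{equation}\label{ren}
\sum_k\gamma^k\,\P\big(\xi(k,|S_k|)\in[z,z+1]\big)\le C\Pi_ne^{-\theta_nz},\qquad z\in\R.
\end{equation}

\begin{lemma}\label{lem:minor}
For $k\le K\sqrt n$ there is a function $\phi=\phi_{n,k}$ with $|\phi'|\le C$ and $|\phi''|\le Cn^{-1/2}$ such that, for all $y$,
\[
d(k+i_n,y)\ge\phi(y)-C,\qquad\phi(y)\ge\min\big\{\omega(-\xi(k,|y|)),\,cn^{3/4}\big\}.
\]
\end{lemma}

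\begin{proof}
For Theorem \ref{T1}, take $\phi(y)=\sqrt n(p-f(y/\sqrt n))$. The first inequality follows from \eqref{E1}. On $[-I,I]$ we have $f<p$ except on $\X$, where $f'\neq0$. As $f$ is Lipschitz, $p-f(x)\ge\omega(I-|x|)$ on $\R$. This gives the second inequality.

For Theorem \ref{T2}, the function $g(r,\cdot)$ is even about $I$. Hence, for $r\le1/2$,
\[
p-g(r,x)=\tfrac12|f''(I)|\big((x-I)^2-r\big)+O\big(r^2+(x-I)^4\big).
\]
Put $z=I\sqrt n-y$. By \eqref{E2}, for $k\le2K\sqrt n$,
\begin{equation}\label{crit}
d(k,y)=\frac{z^2-k}{2b_n}+O\Big(\frac{1+z^4/n}{b_n}\Big),\qquad\frac{z^2-k}{2b_n}=-\xi(k,y)+\frac{(z-b_n)^2}{2b_n}.
\end{equation}
The error is bounded if $|z|\le2b_n$. If $2b_n<|z|\le\ez\sqrt n$ with $\ez$ small, it is absorbed by the last term. If $|z|>\ez\sqrt n$, then $d(k,y)\ge2cn^{3/4}$, because $I$ is the only maximizer of $f$. Therefore $d\ge\min(-\xi,2cn^{3/4})-C$.

Choose a function $\zeta$ with bounded first and second derivatives and $\min(u,1)\le\zeta(u)\le\min(u,2)$. Since $i_n\delta_n\to0$ and $\xi(k,y)\le\xi(k,|y|)$, the function
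\[
\phi(y)=cn^{3/4}\,\zeta\big(-\xi(k,y)/(cn^{3/4})\big)
\]
has the required properties.
\end{proof}

Fix $\eta\in(0,\theta)$ with $\Lambda(\theta+\eta)<\infty$. Let $\Psi(z)=e^{\theta z-\eta|z|}$, an increasing function.

\begin{lemma}\label{lem:shift}
There is an integer $k_0$ such that, for every $k$-spread tree with $k\le K\sqrt n$, every $x\in\R$ and $k'=k+k_0$,
\[
\P(Y_n\le x\mid\F_{k'})\le\ee(x)\Big(\sum_{|u|=k'}w_u\Psi\big(\xi(k',|S_u|)\big)+e^{-cn^{3/4}}\Big).
\]
\end{lemma}

\begin{proof}
Write $\omega(u)=\min(c_1u,C_1u)$ in Lemma \ref{lem:minor}, and set $\lambda=(\theta+\eta)/c_1$. Let $\tilde Y_i=\sum_{|u|=i}w_u\phi(S_u)$. Then
\[
\tilde Y_{i+1}-\tilde Y_i=\sum_{|v|=i+1}w_v\Delta_v,\qquad\Delta_v=\phi(S_v)-\phi(S_v-X_v).
\]
Given $\F_i$, the $\Delta_v$ are independent, satisfy $|\Delta_v|\le C|X_v|$, and have mean $O(n^{-1/2})$. If $k_0$ is large, then $\lambda w_v\le\lambda\rho^{k_0}$ is small for $|v|>k'$. As $X$ has an exponential moment,
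\[
\log\E[e^{-\lambda w_v\Delta_v}\mid\F_i]\le Cw_vn^{-1/2}+Cw_v^2.
\]
The sum of the right side over $k'<|v|\le k+i_n$ is bounded. With \eqref{Hoef} and Lemma \ref{lem:minor}, this gives $\E[e^{-\lambda(Y_n-\tilde Y_{k'})}\mid\F_{k'}]\le C$.

Let $\Phi(y)=e^{-\lambda y}$ for $y\ge0$ and $\Phi(y)=1-\lambda y$ for $y\le0$. This function is convex and dominates $\min(1,e^{-\lambda y})$. Hence
\[
\P(Y_n\le x\mid\F_{k'})\le C\Phi(\tilde Y_{k'}-x)\le C\sum_{|u|=k'}w_u\Phi\big(\phi(S_u)-x\big).
\]
Finally, $\Phi(y)\le C_\ez e^{-\ez y}$ for each $\ez\in(0,\lambda]$. Apply this and the lower bound on $\phi$, with $\ez=\lambda$ when $\xi(k',|S_u|)\le0$ and with $\ez=(\theta-\eta)/C_1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:loc}
Under \textup{(M)}, $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\Pi_n^{-1}\,\P\big(E_n,\ |\xi(\tau_n,|S^*|)|>R\big)=0$. In particular $\P(E_n)=O(\Pi_n)$.
\end{lemma}

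\begin{proof}
Lemma \ref{lem:shift} and \eqref{ren} control the terms $k\le K\sqrt n$ of \eqref{hyp}, because $\theta_n\to\theta$. For the other terms use $Q_n\le1$. Thus \eqref{hyp} holds.

By Proposition \ref{prop}, we may restrict to $\ell_n-\tau_n\le L$ with $L$ fixed. We may also assume $\tau_n+L\le K\sqrt n$. Apply Lemma \ref{lem:shift} with $k=\tau_n+L$, and put $L'=L+k_0$. Up to $o(\Pi_n)$, the probability is at most
\[
C\sum_j\gamma^j\,\E\big[\Psi\big(\xi(j+L',|S_{j+L'}|)\big);\ |\xi(j,|S_j|)|>R\big].
\]
Since $\Psi(z+u)\le\Psi(z)e^{(\theta+\eta)|u|}$, the last $L'$ steps cost only a factor $C_L$. By \eqref{ren}, the sum is at most $C_L\Pi_ne^{-\eta R/2}$. The final assertion now follows from \eqref{decomp} and \eqref{ren}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: the shift}

Fix $R$. We compute the part of \eqref{decomp} with $|S_j-I\sqrt n|\le R$, using only (M$^-$).

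Here $\tilde\P=\tilde\P_n$ does not depend on $n$, and the walk has drift $\mu$ under it. By the strong law there are $\ez_n\to0$ such that, with $\tilde\P$-probability tending to $1$, all visits to the window occur at times $j$ with $|j/\sqrt n-I/\mu|\le\ez_n$. By \eqref{tilt} and the strong Markov property at the first other visit, the other times contribute $o(\Pi_n)$.

For the remaining pairs $(j,y)$, \eqref{E1} and Taylor's formula give, uniformly over the possible values $s$ of $S_{i_n}$,
\[
d(j+i_n,y+s)=\sqrt n\big(p-\nu(A_n-I)\big)+\frac{If''(I)}{2\mu}-f'(I)(y+s-I\sqrt n)+o(1)+O(s^2/\sqrt n).
\]
Insert this in \eqref{local} and apply Lemma \ref{lem:MH}. If $f(I)<p$, we get $\pi_n(j,y)=o(1)$. If $I\in\X$, then $f'(I)>0$ and \eqref{local} equals $f'(I)(y_n(I)-y-M)+o_\P(1)$. As $M$ has no atoms on $\B$,
\[
\pi_n(j,y)=\P(M\ge y_n(I)-y;\B)+o(1)
\]
uniformly. By Blackwell's theorem \cite[XI.9]{F}, the renewal measure $\sum_j\tilde\P(S_j\in dy)$ is asymptotic to $\mu^{-1}d_\G y$ on the window. So, for $I\in\X$,
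\begin{equation}\label{win1}
\P\big(E_n,|S^*-I\sqrt n|\le R\big)=\frac1\mu\int_{|y-I\sqrt n|\le R}e^{-\theta y}\,\P(M\ge y_n(I)-y;\B)\,d_\G y+o(\Pi_n).
\end{equation}
The window around $-I\sqrt n$ is treated in the same way, since $M$ is symmetric given $\T$.

Recall that $y_n(x)-I\sqrt n$ is bounded, and note that
\begin{equation}\label{intM}
\int_\R e^{-\theta z}\,\P(M\ge-z;\B)\,dz=\theta^{-1}\E[e^{\theta M};\B].
\end{equation}
Since $R$ is arbitrary, \eqref{win1} shows that
\begin{equation}\label{impl1}
\P(E_n)=O(\Pi_n)\quad\Longrightarrow\quad\E[e^{\theta M};\B]<\infty.
\end{equation}
Under (M), Lemma \ref{lem:loc} therefore gives $C_*<\infty$. The part of the integral outside the window is then at most $\ez(R)\Pi_n$, with $\ez(R)\to0$. Letting $R\to\infty$ in \eqref{win1} and using Lemma \ref{lem:loc} proves the general formula. The non-lattice formula follows from \eqref{intM}. \qed

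\subsection{Proof of Theorem \ref{T2}: the critical level}

Fix $R$. We compute the part of \eqref{decomp} with $|\xi(j,|S_j|)|\le R$, again using only (M$^-$). We may assume $j\le K\sqrt n$. If $S_j<0$, then $S_j/\sqrt n\to-I$. Since $f(-I)<p$, \eqref{local} gives $\pi_n=o(1)$, and by \eqref{ren} these terms contribute $o(\Pi_n)$. It remains to consider $|\tilde S_j-a_n|\le R$.

Under $\tilde\P_n$, the steps of $\tilde S$ have bounded variance and mean $\mu_n=\mu+O(1/b_n)$. Hence $a_n/\mu_n=b_n^2+O(b_n)$. Let $T$ be large. By Kolmogorov's inequality, outside an event of probability $C/T^2$, the walk avoids the window before time $b_n^2-Tb_n$ and exceeds $a_n+cTb_n$ at time $\lfloor b_n^2+Tb_n\rfloor$. By \eqref{tilt}, the probability that it ever descends by $x$ afterwards is at most $Ce^{-\theta_nx}$. So the times with $|j-b_n^2|>Tb_n$ contribute at most $C_R\Pi_n(T^{-2}+o(1))$.

Now let $j=b_n^2+tb_n$ with $|t|\le T$, and let $\xi(j,y)=z\in[-R,R]$. Then
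\[
y=I\sqrt n-b_n-t/2+z,\qquad y-\mu j=-(1+\mu t)b_n+O(1).
\]
By \eqref{crit}, $d(j+i_n,y+s)=-z-s+O((i_n+s^4)/b_n)$. Hence \eqref{local} and Lemma \ref{lem:MH} give
\[
\pi_n(j,y)=\P(M\ge-z;\B)+o(1)
\]
uniformly. Use $\gamma^j\P(S_j\in dy)=e^{-\theta y}\tilde\P(S_j\in dy)$, where $\tilde\P$ is the tilt with parameter $\theta$, and apply \eqref{Stone} under $\tilde\P$. The sum over $j$ is a Riemann sum of mesh $1/b_n$. These times therefore contribute
\[
e^{-\theta I\sqrt n+\theta b_n}\Big(\int_{-T}^Te^{\theta t/2}\varphi_{\Lambda''(\theta)}(1+\mu t)\,dt\int_{-R}^Re^{-\theta z}\,\P(M\ge-z;\B)\,dz+o(1)\Big).
\]
As $T\to\infty$, the first integral tends to
\[
\frac1\mu\exp\Big\{-\frac\theta{2\mu}+\frac{\theta^2\Lambda''(\theta)}{8\mu^2}\Big\}.
\]
By \eqref{intM}, the implication \eqref{impl1} holds here too. Under (M), we conclude by Lemma \ref{lem:loc}, letting $R\to\infty$. \qed

\section{The case $I_A(p)=\infty$}

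In this section $\sigma_n=n$ and $\Pi_n=n^{-1/2}\gamma^{Jn}$. Fix $J<r_0<r_1<1$, and put $\tilde d(k,y)=n(p-g(k/n,y/\sqrt n))$. For $k\le r_1n$, \eqref{E2} gives $d=\tilde d+O(1)$, and the derivatives $\partial_k\tilde d$ and $\partial_y^2\tilde d$ are bounded.

\subsection{Localization}

The maxima of $g(J,\cdot)$ are non-degenerate and $A$ is bounded. So $\X$ is finite, and
\[
p-g(J,x)\ge c\min\{\operatorname{dist}(x,\X)^2,1\}.
\]
For $r<J$, $g(r,\cdot)$ is the convolution of $g(J,\cdot)$ with a Gaussian of variance $J-r$. With probability at least $1/2$, such a Gaussian lies at distance at least $c\sqrt{J-r}$ from any given translate of $\X$. Hence $p-g(r,x)\ge c(J-r)$. Write $\Delta(y)=\min\{\operatorname{dist}(y,\sqrt n\X),\sqrt n\}$. For $k\le r_1n$ we obtain
\begin{equation}\label{dlow}
\tilde d(k,y)\ge\omega(Jn-k),\qquad\tilde d(k,y)\ge c\Delta(y)^2-C|k-Jn|.
\end{equation}

\begin{lemma}\label{lem:dil}
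Let the tree be $k$-spread with $k\le r_0n$. For $x\in\R$, put $B=1+|x|+|k-Jn|$ and $\omega_0=\omega(Jn-k)$. Then
\[
\P(Y_n\le x\mid\F_k)\le Ce^{-c(\omega_0-x)_+^2}\sum_{|u|=k}w_u\big(1+\Delta(S_u)^2/B\big)^{-3/4}.
\]
\end{lemma}

\begin{proof}
For $0\le i\le i_n$, let $F_i(y)=d(k+i,y)-\omega_0+C_0(1+i)$. By \eqref{dlow}, for large $C_0$ both $F_i$ and its analogue built from $\tilde d$ are at least $1$. A non-negative function on $\R$ with bounded second derivative has a Lipschitz square root. Using also $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ and the martingale property, we get
\begin{equation}\label{sqrt}
\big|\sqrt{F_{i+1}(y+z)}-\sqrt{F_i(y)}\big|\le C(1+|z|),\qquad\E F_{i+1}(y+X)=F_i(y)+C_0.
\end{equation}

\emph{Step 1: a polynomial bound.} Put $\bar F=\sum_{|u|=k}w_uF_0(S_u)\ge1$. By \eqref{sqrt} and $\E X^4<\infty$, the variance of $F_{i+1}(y+X)$ is at most $CF_i(y)$. Therefore
\[
\E\big[(Y_{k+i+1}-Y_{k+i})^2\mid\F_k\big]\le C\rho^i(\bar F+C_0i).
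\]
With \eqref{Hoef}, this gives $\E[(Y_n-Y_k)^2\mid\F_k]\le C\bar F$. Since $Y_k-x\ge\bar F-CB$, Chebyshev's inequality yields
\begin{equation}\label{cheb}
\P(Y_n\le x\mid\F_k)\le C(1+\bar F/B)^{-1}.
\end{equation}

\emph{Step 2: a Gaussian bound.} Let $\varrho=\rho^{-1/4}$ and $K_i=K_0\varrho^i$, where $K_0\ge1$ satisfies $K_0+C_0\le\varrho^{1/4}K_0$. We claim that
\begin{equation}\label{trunc}
\E\big[F_{i+1}(y+X)\wedge K_{i+1}\big]\ge F_i(y)\wedge K_i+C_0-C/K_i.
\end{equation}
Suppose first that $F_i(y)\le\sqrt\varrho K_i$. By \eqref{sqrt}, on $\{F_{i+1}(y+X)>K_{i+1}\}$ we have $1+|X|\ge c\sqrt{K_i}$ and $F_{i+1}(y+X)\le C(1+|X|)^2$. So the truncation lowers the mean by at most $C/K_i$. Suppose next that $F_i(y)>\sqrt\varrho K_i$. Then $F_{i+1}(y+X)<K_i+C_0$ forces $1+|X|\ge c\sqrt{K_i}$, which has probability at most $C/K_i^2$. This proves \eqref{trunc}.

Let $T_i=\sum_{|u|=k+i}w_u(F_i(S_u)\wedge K_i)$. By \eqref{trunc} and Hoeffding's lemma, for $\lambda>0$,
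\[
\log\E\big[e^{-\lambda(T_{i+1}-T_i-C_0)}\mid\F_{k+i}\big]\le C\lambda/K_i+\lambda^2\rho^{i+1}K_{i+1}^2.
\]
Both terms are summable in $i$. Moreover $T_0\ge0$ and $Y_{k+i_n}-\omega_0\ge T_{i_n}-C_0(1+i_n)$. With \eqref{Hoef}, we obtain $\E[e^{-\lambda(Y_n-\omega_0)}\mid\F_k]\le e^{C\lambda+C\lambda^2}$. Hence
\begin{equation}\label{gauss}
\P(Y_n\le x\mid\F_k)\le Ce^{-c(\omega_0-x)_+^2}.
\end{equation}

\emph{Step 3.} Multiply the power $3/4$ of \eqref{cheb} by the power $1/4$ of \eqref{gauss}. Then apply Jensen's inequality to $t\mapsto(1+t/B)^{-3/4}$. It remains to note that $1+F_0/B\ge c(1+\Delta^2/B)$, by \eqref{dlow} and $F_0\ge0$.
\end{proof}

\begin{lemma}\label{lem:loc2}
Under \textup{(M)}, $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\Pi_n^{-1}\,\P\big(E_n,\ |\tau_n-Jn|\vee\Delta(S^*)>R\big)=0$. In particular $\P(E_n)=O(\Pi_n)$.
\end{lemma}

\begin{proof}
For $k\ge Jn/2$, \eqref{Stone} gives $\sup_y\P(S_k\in[y,y+1])\le Cn^{-1/2}$. Therefore
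\[
\E\big(1+\Delta(S_k)^2/B\big)^{-3/4}\le C\sqrt{B/n}.
\]
This is trivial for $k<Jn/2$, where $B\ge Jn/2$. With $u=k-Jn$, Lemma \ref{lem:dil} gives, for $k\le r_0n$,
\[
\gamma^kQ_n(k,x)\le C\Pi_n\,\gamma^u\sqrt{(1+|x|)(1+|u|)}\;e^{-c(\omega(-u)-x)_+^2}.
\]
Use $e^{-ct_+^2}\le C_\ez e^{-\ez t}$, with $\ez$ small if $u\ge0$ and $\ez$ large if $u<0$. This yields
\begin{equation}\label{Qdil}
\gamma^kQ_n(k,x)\le\Pi_n\,\ee(x)\,e^{-c|k-Jn|},\qquad k\le r_0n.
\end{equation}
For $k>r_0n$ use $Q_n\le1$. Thus \eqref{hyp} holds.

By Proposition \ref{prop}, we may restrict to $\ell_n-\tau_n\le L$. By \eqref{Qdil} with $k=\tau_n+L$, we may then restrict to $|\tau_n-Jn|\le R'$, with $R'$ large and fixed. For $\tau_n=j$ in this range, apply Lemma \ref{lem:dil} with $k=j+L$ and $x=0$. The contribution of $\{\Delta(S^*)>R\}$ is at most $C_{L,R'}\gamma^{Jn}$ times
\[
\E\big[(1+\Delta(S_{j+L})^2)^{-3/4};\ \Delta(S_j)>R\big]\le n^{-3/4}+Cn^{-1/2}\big(R^{-1/2}+\P(|S_L|>R/2)\big).
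\]
The inequality follows by conditioning on $S_{j+L}-S_j$. This proves the limit. The final assertion follows from \eqref{decomp} and \eqref{Stone}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}: the dilation}

Fix $R$ and $x\in\X$. Let $|j-Jn|\le R$ and $y=x\sqrt n+z$ with $|z|\le R$. Put $\beta_x=-\frac12\partial_x^2g(J,x)=\partial_rg(J,x)>0$. By \eqref{E2} and Taylor's formula,
\[
d(j+i_n,y+s)=\beta_x\big((z+s)^2-j-i_n+t_n(x)\big)+o(1)+O\big(n^{-1/2}(i_n^2+s^4)\big).
\]
By Lemma \ref{lem:MH}, the expression \eqref{local} equals
\[
\beta_x\big((z+M)^2-V-j+t_n(x)\big)+o_\P(1).
\]
For every $\ez>0$, and up to a uniform $o(1)$, $\pi_n(j,y)$ therefore lies between the two probabilities
\[
\P\big((z+M)^2\le V+j-t_n(x)\pm\ez;\ \B\big).
\]
Given $(M,V)$, each inequality defines an interval of values of $z$, and the term $\pm\ez$ changes its length by at most $2\sqrt\ez$. So \eqref{decomp} and \eqref{Stone} give, under (M$^-$) alone,
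\begin{multline}\label{win3}
\P\big(E_n,\ |\tau_n-Jn|\vee\Delta(S^*)\le R\big)\\
=\sum_{x\in\X}\frac{e^{-x^2/(2J)}}{\sqrt{2\pi Jn}}\ \E\Big[\sum_{|j-Jn|\le R}\gamma^j\int_{-R}^R\ind_{\{(z+M)^2\le V+j-t_n(x)\}}\,dz\,;\B\Big]+o(\Pi_n).
\end{multline}

Divide the sum inside the expectation by $\gamma^{Jn}$. For fixed $(M,V)$, the result increases as $R\to\infty$, uniformly in $n$, to
\[
2\sum_{j\in\Z}\gamma^{j-Jn}\sqrt{(V+j-t_n(x))_+}\,.
\]
This quantity lies between $c\gamma^{-V}$ and $C\gamma^{-V}$. By Fatou's lemma,
\begin{equation}\label{impl3}
\P(E_n)=O(\Pi_n)\quad\Longrightarrow\quad\E[\gamma^{-V};\B]<\infty.
\end{equation}
Under (M), Lemma \ref{lem:loc2} and dominated convergence allow us to let $R\to\infty$ in \eqref{win3}. This gives the equivalent. Its factor is $1$-periodic by a shift of $j$, and continuous by dominated convergence. \qed

\section{The moment conditions}

Let $k<n$ and $\ez>0$. Suppose that $|v|=k$, $w_v\ge1-\ez$ and $g_n(k,S_v)\ge p+2\ez$. Then the conditional mean of $\bar Z_n(\sqrt nA)$ given $(\T,S_v)$ is at least $p+\ez$. Since $\bar Z_n\le1$, we have for every offspring law
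\begin{equation}\label{low}
\P(E_n)\ge\ez\,\P\Big(\max_{|v|=k}w_v\ge1-\ez\Big)\,\P\big(g_n(k,S_k)\ge p+2\ez\big).
\end{equation}

\subsection{Proof of Theorem \ref{T4}}

Sufficiency of (M) has been proved. For necessity we distinguish two cases.

\paragraph{First case: (M$^-$) fails.}
We use one large family, as in \cite{Z}. There is $s\in(1,1+\chi)$ such that $\P(N\ge m^i)\ge m^{-si}$ for infinitely many $i$. For such $i$ and a small $\eta>0$, put $k=\lfloor(1-\eta)i\rfloor$. By the Seneta--Heyde theorem \cite[I.10]{AN}, $k^{-1}\log|Z_k|\to\log m$ on survival. With Markov's inequality, this gives
\[
\P\big(m^{(1-\eta)k}\le|Z_k|\le km^k\big)\ge c.
\]

Condition on such a generation. For $|v|=k$, consider the event that $v$ has at least $m^i$ children, while the rest of generation $k$ has at most $2km^{k+1}$ children in total. For large $i$ these events are disjoint, and each has probability at least $m^{-si}/2$. The subtrees rooted in generation $k+1$ are exchangeable. So, on the event attached to $v$, the conditional mean of $1-w_v$ is at most $2km^{k+1-i}+q^{m^i}$, which is exponentially small in $k$. For all $n>k$ we obtain
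\[
\P\Big(\max_{|v|=k}w_v\ge1-k^{-3}\Big)\ge cm^{(1-\eta)k-si}\ge\gamma^ke^{ck},
\]
provided $\eta$ is small enough.

Next we choose $n=n(k)$ so that
\begin{equation}\label{choice}
\gamma^k\,\P\big(g_n(k,S_k)\ge p+2k^{-3}\big)\ge e^{-o(k)}\Pi_n.
\end{equation}
For Theorems \ref{T1} and \ref{T2}, suppose by symmetry that $f(I)=p$. Take $n=\lfloor(\mu k/I)^2\rfloor$ and require $S_k-I\sqrt n\in[\sqrt k/4,\sqrt k/2]$. Then $g_n(k,S_k)\ge p+c/k$, by \eqref{E1} or \eqref{crit}. The central limit theorem under $\tilde\P$ gives \eqref{choice}. For Theorem \ref{T3}, take $n=\lfloor(k-\sqrt k)/J\rfloor$ and require $|S_k-x\sqrt n|\le1$ for a fixed $x\in\X$. Then $g_n(k,S_k)\ge p+c/\sqrt k$ by \eqref{E2}, and \eqref{Stone} gives \eqref{choice}.

By \eqref{low}, $\P(E_n)\ge e^{ck}\Pi_n$ along a subsequence. Since $k\asymp|\log\Pi_n|$, both the bound $O(\Pi_n)$ and the logarithmic equivalent fail.

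\paragraph{Second case: (M$^-$) holds.}
Suppose that $\P(E_n)=O(\Pi_n)$. By \eqref{impl1} or \eqref{impl3}, either $\E[e^{\theta M};\B]$ or $\E[\gamma^{-V};\B]$ is finite. On $\B$, let
\[
\Xi=\max\Big\{k\ge1:\max_{|v|=k}w_v^\infty\ge1-1/k\Big\},
\]
which is finite by Lemma \ref{lem:rough}. At least $\Xi$ vertices other than the root have weight at least $1-1/\Xi$. By the convexity of $\Lambda$, respectively by Jensen's inequality and $\E[V\mid\T]=\sum_{v\ne\varnothing}(w_v^\infty)^2$,
\[
\E[e^{\theta M}\mid\T]\ge e^{\Xi\Lambda(\theta-\theta/\Xi)}\ge e^{-\theta\mu}\gamma^{-\Xi},\qquad\E[\gamma^{-V}\mid\T]\ge\gamma^{2-\Xi}.
\]
In either case $\sum_k\gamma^{-k}\P(\Xi\ge k;\B)<\infty$.

Use the limits of $U_v$, $R_v$ and $\B_v$ as $n\to\infty$. Choose $C_0$ with $\E[W;W\le C_0,\B]>0$. For $k\ge2$, the events $\{R_v\le C_0,\ U_v\ge C_0k\}\cap\B_v$ with $|v|=k$ are disjoint, and each implies $\{\Xi\ge k\}\cap\B$. By independence, and since $R_v\le W$ and $\B\subset\B_v$,
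\[
\P(\Xi\ge k;\B)\ge\P(W\ge C_0km^k)\,\E\big[|Z_k|;W\le C_0,\B\big]\ge cm^k\,\P(W\ge C_0km^k)
\]
for large $k$. Therefore $\sum_km^{(1+\chi)k}\P(W\ge C_0km^k)<\infty$, which is equivalent to $\E\psi(W)<\infty$. By \eqref{LL}, (M) holds. \qed

\subsection{Proof of Theorem \ref{T5}}

\paragraph{Lower bound.}
This is the argument of \cite{CH}. If $n-k\to\infty$, then $\P(\max_{|v|=k}w_v=1)=\gamma_{k,n}(1-q_{n-k})\ge c\gamma^k$. Fix $\eta>0$.

If $I<\infty$, continuity gives $x$ with $|x|\le I+\eta$ and $f(x)>p$. Let $\Lambda^*$ be the Legendre transform of $\Lambda$, and take $k=\lfloor|x|\sqrt n/u\rfloor$ with $u>0$. By \eqref{low} and Cram\'er's theorem,
\[
\liminf_n n^{-1/2}\log\P(E_n)\ge-(I+\eta)\,\frac{\log(1/\gamma)+\Lambda^*(u)}u.
\]
By convex duality, the infimum of the fraction over $u$ is $\Lambda^{-1}(\log\frac1\gamma)$.

If $I=\infty$, choose $r\le J+\eta$ and $x$ with $g(r,x)>p$. Apply \eqref{low} with $k=\lfloor rn\rfloor$, together with the central limit theorem. This gives $\P(E_n)\ge c\gamma^{(J+\eta)n}$.

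\paragraph{Upper bound.}
Suppose that $I<\infty$, and fix $K$ large and $\eta$ small. There is $\ez>0$ such that $g_n(k+i_n,y)\le p-2\ez$ for $k\le K\sqrt n$ and $|y|\le(I-\eta)\sqrt n$. Condition on a tree with $\ell_n=k\le K\sqrt n$. Then $E_n$ forces one of two events: generation $k+i_n$ has weight at least $\ez$ outside this range of $y$, or $\bar Z_n(\sqrt nA)$ exceeds its conditional mean given $\F_{k+i_n}$ by $\ez$. By the inequalities of Markov, Chernoff and Hoeffding, for $t>0$,
\[
\P(E_n\mid\T)\le2\ez^{-1}e^{(k+i_n)\Lambda(t)-t(I-\eta)\sqrt n}+\exp(-2\ez^2\rho^{-i_n}).
\]
Let $t<\Lambda^{-1}(\log\frac1\gamma)$, and choose $s$ in Lemma \ref{lem:rough} with $(s-1)\log m>\Lambda(t)$. Summing over $k$,
\[
\P(E_n)\le e^{-t(I-\eta)\sqrt n+o(\sqrt n)}+Cm^{-(s-1)K\sqrt n}.
\]
This gives the upper bound in \eqref{CH1}.

If $I=\infty$, then $\sup_yg_n(k+i_n,y)\le p-\ez$ for some $\ez>0$ and all $k\le(J-\eta)n$. Hence
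\[
\P(E_n)\le\P\big(\ell_n>(J-\eta)n\big)+\exp(-2\ez^2\rho^{-i_n}).
\]
Lemma \ref{lem:rough}, with $s\uparrow1+\chi$ and $\eta\downarrow0$, gives the upper bound in \eqref{CH2}. \qed

\end{document}
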